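# Average Spectral Density of Multiparametric Gaussian Ensembles with Arbitrary Mean and Pair Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A random matrix model of an open system usually contains a deterministic part, position dependent variances, and correlations between transposed elements. These correlations become singular when the system has a symmetry. Rigorous formulas for the spectral density of such sparse ensembles have required a diagonal mean and either independent elements or a single nondegenerate correlation.

We remove these restrictions. If every variance is at most $1/W$ and the mean square norm per row is bounded, the spectral density is the Laplacian of $(4\pi N)^{-1}\log\mathbb E|\det(z-H)|^2$, up to an error $O(\log\log W/\log W)$ on smooth test functions. The mean matrix and the pair covariances are arbitrary, and the error is optimal up to the factor $\log\log W$. The result extends to log-concave randomness and other structured ensembles. For symmetric profiles obeying two sum rules, we evaluate the density explicitly along the whole crossover from diagonal disorder to the elliptic law.

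## I. Introduction

Dissipative quantum systems, neural networks and growth models lead to non-Hermitian matrices whose elements fluctuate on very different scales. Ansari and Shukla [1], building on [2], proposed a common formulation of the average spectral density for Gaussian ensembles with arbitrary variances and arbitrary correlations between $H_{kl}$ and $H_{lk}$. Their evolution equation is derived for unitary eigenvector matrices. It is then solved by factorizing correlations and separating variables, with constants fixed by fitting. A formula with a controlled error for this whole family is therefore desirable.

The rigorous theory has advanced through special cases. Dense matrices with a variance profile, a diagonal deformation or decaying correlations are treated in [3, 4], and band matrices of slowly growing width in [5]. The closest work is that of Han and Song [6], who compare the determinant with its second moment. For independent elements with vanishing variances and a *diagonal* mean, they show that the spectrum follows the Brown measure of the free model. For correlated pairs they prove the elliptic law, assuming zero mean, a symmetric stochastic profile, and one common pair law with both correlation coefficients of modulus less than one. Their class of entry distributions is much wider than ours.

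Three features of the family in [1] remain outside these results:

- a nondiagonal mean, such as a deterministic hopping term or a general initial condition for the evolution;
- correlations that vary from pair to pair on a general profile;
- singular correlations, as in complex symmetric, antisymmetric or Hermitian noise.

We treat all three together, by proving that the logarithm and the ensemble average commute on the scale $N$. This gives, for a large class of ensembles, the conditions for commutation that Fyodorov and Khoruzhenko asked for [7]. The comparison with the second moment is the strategy of [6]. There it rests on a combinatorial fourth moment bound, while our proof uses no expansion over permutations. It has four steps: (i) the determinant is smoothed by a small Gaussian noise, an idea going back to Śniady [8]; (ii) the smoothing is shown to cost little; (iii) Hadamard's three circles theorem shows that the smoothed logarithm is almost flat over distances of order $\sqrt N$; (iv) a transport inequality then compares the two averages.

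Section II defines the ensembles and gives an exact diffusion equation. Section III contains the main theorem. Section IV evaluates the density in terms of the ensemble parameters, Section V gives examples, and Section VI concludes. The longer derivations are in Appendices A–D. Throughout, $\|\cdot\|$ on matrices is the Hilbert–Schmidt norm, and a standard complex Gaussian has $\mathbb E|g|^2=1$ and $\mathbb Eg^2=0$.

## II. The ensemble and its diffusion

### A. Ensemble density

Let $H=A+X$ be an $N\times N$ matrix with $A$ deterministic. In the ensemble of [1], $X$ has a density proportional to

$$
\exp\Big[-\sum_{j=1}^2\sum_{k,l}\big(y_{kl;j}X_{kl;j}^2+x_{kl;j}X_{kl;j}X_{lk;j}\big)\Big],\tag{1}
$$

where $j$ labels real and imaginary parts. The pairs $(X_{kl},X_{lk})$, $k\le l$, are thus independent centered Gaussian vectors. We include all limits in which their covariances are singular. Write

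$$
s_{kl}=\mathbb E|X_{kl}|^2,\qquad t_{kl}=\mathbb E X_{kl}X_{lk},\qquad c_{kl}=\mathbb E X_{kl}\overline{X_{lk}}.\tag{2}
$$

For the density (1), $t_{kl}$ and $c_{kl}$ are real and symmetric in $k,l$.

The proof applies to a larger class. Let

$$
H=A+\sum_{\alpha=1}^n\xi_\alpha A_\alpha\tag{3}
$$

with deterministic complex matrices $A,A_\alpha$, subject to four conditions.

**(C1)** The $\xi_\alpha$ are independent real variables with mean zero, variance one and log-concave densities. Each law $\pi$ satisfies Talagrand's inequality $\mathcal W_2^2(\pi',\pi)\le2\kappa\,\mathrm{Ent}(\pi'|\pi)$ for all $\pi'$, with a common $\kappa\ge1$. Here $\mathcal W_2$ is the quadratic transport distance and $\mathrm{Ent}$ is the relative entropy.

**(C2)** The indices $\alpha$ split into $N$ groups, possibly empty. Every complex linear combination of the $A_\alpha$ within one group has rank at most $r$.

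**(C3)** $\|\sum_\alpha h_\alpha A_\alpha\|^2\le|h|^2/W$ for all $h\in\mathbb C^n$.

**(C4)** $\mathbb E\|H\|^2\le KN$, with $K\ge1$.

Gaussian variables satisfy (C1) with $\kappa=1$ [9]. Uniform variables satisfy it too, being Lipschitz images of Gaussians.

For the ensemble (1), let the $k$th group generate the pairs $(X_{kl},X_{lk})$ with $l\ge k$. It is supported on one row and one column, so $r=2$. Different pairs occupy different entries, so (C3) holds with $1/W=2\max s_{kl}$. Diagonal disorder of order one is included by conditioning on it and absorbing it in $A$. Quaternion and self-dual ensembles, with $2\times2$ blocks in place of entries, have $r=4$.

### B. Evolution of the mean squared characteristic polynomial

Define

$$
Z(z)=\mathbb E|\det(z-H)|^2,\qquad L(z)=\frac1N\log Z(z),\qquad Q(z)=\frac1N\mathbb E\log|\det(z-H)|^2.\tag{4}
$$

Let $\mu_H$ be the normalized eigenvalue counting measure. The average spectral density is $R_1/N=\mathbb E\mu_H=\Delta Q/4\pi$. The function $L$ is subharmonic, and $L-\log|z|^2\to0$ at infinity. Hence

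$$
\mu_*=\frac1{4\pi}\Delta L\tag{5}
$$

is also a probability measure.

Unlike $Q$, the function $Z$ is a polynomial in the ensemble parameters. For Gaussian noise scaled as $H=A+\sqrt Y\,X$, it obeys the closed linear equation

$$
\frac{\partial Z}{\partial Y}=\frac12\sum_\alpha\partial_\alpha^2Z,\qquad Z\big|_{Y=0}=|\det(z-A)|^2,\tag{6}
$$

where $\partial_\alpha$ is the real derivative with respect to $A$ in the direction $A_\alpha$. The exponential series solving (6) terminates. It remains to show that $Z$ determines the density.

## III. Ergodicity of the spectral density

### A. Main result

**Theorem 1.** *There are constants $C,W_0$, depending only on $r$ and $\kappa$, with the following property. Assume (C1)–(C4) and $W\ge W_0$. Then $\varepsilon=C\log\log W/\log W$ is at most $1/2$, and for every $z$*

$$
Q(z)\le L(z)\le(1-\varepsilon)\,Q(z)+\varepsilon\log\big(24(K+|z|^2)\big).\tag{7}
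$$

*Consequently, for every $\varphi\in C^2$ supported in the disc $|z|\le R$,*

$$
\Big|\mathbb E\!\int\!\varphi\,d\mu_H-\!\int\!\varphi\,d\mu_*\Big|\le C'\varepsilon\,\|\Delta\varphi\|_\infty,\qquad
\mathbb E\Big|\!\int\!\varphi\,d\mu_H-\!\int\!\varphi\,d\mu_*\Big|\le C'\Big(\varepsilon+\frac1N\Big)\|\Delta\varphi\|_\infty,\tag{8}
$$

*where $C'$ depends only on $K$ and $R$.*

No relation between $N$ and $W$ is required, and there is no lower bound on any variance or covariance. The second estimate in (8) expresses ergodicity on macroscopic scales: a single matrix has the same density as the ensemble.

### B. Smoothing of the determinant

Fix $z$. Replace $A$ by $A-z$ and $K$ by $2(K+|z|^2)$. It then suffices to prove $L\le(1-\varepsilon)Q+\varepsilon\log12K$ at the origin, since $Q\le L$ is Jensen's inequality.

For $x\in\mathbb C^n$ put $H(x)=A+\sum x_\alpha A_\alpha$ and $p(x)=\det H(x)$. If $p\equiv0$, then $L=Q=-\infty$, so assume otherwise. The polynomial $p$ has degree at most $N$. By (C2), its degree in the variables of any one group is at most $r$.

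For $0<\rho<1$ and a standard complex Gaussian vector $g$, define

$$
F(x)=\log\mathbb E_g|p(x+\rho g)|^2\ \ge\ \log|p(x)|^2.\tag{9}
$$

The two properties of $F$ that we need are proved in Appendices A and B.

**Lemma 1.** $\ \mathbb EF(\xi)\le NQ+C_r\,\rho^{1/(4r)}N$.

**Lemma 2.** *Suppose $4\kappa/\rho<\sqrt W$. Put*

$$
\lambda=\frac{\log(4\kappa/\rho^3)}{\log(\sqrt W/\rho^2)}\in(0,1),\qquad
B(x)=2\log\Big(\frac{\|H(x)\|}{\sqrt N}+1+\sqrt{2K}\Big).
$$

*Then for all $x,x'\in\mathbb R^n$,*

$$
F(x')\le(1-\lambda)\big(F(x)+2\rho N\big)+\lambda NB(x)+\frac{|x'-x|^2}{2\kappa}.\tag{10}
$$

### C. Proof of Theorem 1

We use the dual form of the transport inequality, as in [10]. Let $\pi$ be the law of $\xi$, and let $d\pi'=e^Fd\pi/\mathbb Ee^{F(\xi)}$. Talagrand's inequality passes to product measures with the same constant [9]. So there is a coupling of $\xi\sim\pi$ and $\xi'\sim\pi'$ with

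$$
\frac{\mathbb E|\xi'-\xi|^2}{2\kappa}\le\mathrm{Ent}(\pi'|\pi)=\mathbb EF(\xi')-\log\mathbb Ee^{F(\xi)}.
$$

Average (10) over this coupling. The terms $\mathbb EF(\xi')$ cancel, leaving

$$
NL\le\log\mathbb Ee^{F(\xi)}\le(1-\lambda)\big(\mathbb EF(\xi)+2\rho N\big)+\lambda N\,\mathbb EB(\xi).
$$

By (C4) and Jensen's inequality, $\mathbb EB(\xi)\le\log((2+\sqrt2)^2K)\le\log12K$. Choose $\rho=(\log W)^{-4r}$. For large $W$, Lemma 2 applies and $\lambda=O(\log\log W/\log W)$. Lemma 1 now gives

$$
L\le(1-\lambda)Q+\lambda\log12K+\frac{C_r+2}{\log W}.
$$

The inequality $|\det H|^2\le(\|H\|^2/N)^N$ implies $Q\le\log K$, so $\log12K-Q>1$. The last term can therefore be absorbed by increasing $\lambda$ to $\varepsilon$. This proves (7).

We return to the original $A$ and $K$. Since $Q(z)=\mathbb E\int\log|z-\zeta|^2d\mu_H(\zeta)$, the integral of $-Q$ over any disc is at most $\int_{|u|<1}\log|u|^{-2}\,d^2u=\pi$. Thus (7) gives

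$$
\int_{|z|\le R}(L-Q)\,d^2z\le C''\varepsilon,
$$

with $C''$ depending on $K$ and $R$. This yields the first estimate in (8).

For the second, let $f(z)=N^{-1}\log|\det(z-H)|^2$. Markov's inequality gives $\mathbb P(f-L>u)\le e^{-Nu}$. Hence

$$
\mathbb E|f-L|=L-Q+2\,\mathbb E(f-L)_+\le L-Q+2/N.
$$

Integrating against $|\Delta\varphi|/4\pi$ completes the proof. ∎

## IV. Spectral density on the complex plane: parametric dependence

### A. Exact form of the second moment

Consider the ensemble (1) with its diagonal fixed, $H=\mathrm{diag}(a_k)+X$. From now on $X$ and the matrices $s,t,c$ have zero diagonal. For $J\subset\{1,\dots,N\}$ define the matching polynomial

$$
P_J(z;a,t)=\sum_{M}\ \prod_{\{k,l\}\in M}(-t_{kl})\prod_{k\in J\text{ not covered by }M}(z-a_k),\tag{11}
$$

where $M$ runs over sets of disjoint pairs in $J$. Let $u_k$ be independent uniform signs, and put $S^u_{kl}=s_{kl}+c_{kl}u_ku_l$.

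**Proposition 2.** *For all values of the parameters,*

$$
Z(z)=\sum_{I}|P_{I^c}(z;a,t)|^2D_I,\qquad D_I=\mathbb E_u\operatorname{per}S^u_I\ \ge0,\tag{12}
$$

*where $S^u_I$ is the principal submatrix on $I$ and $D_\emptyset=1$.*

The proof is in Appendix C. For $t=c=0$, eq. (12) is the permanent identity used in [6]. Equations (5), (8) and (12) together give the density without any homogeneity assumption. They also show that the moments $\mathbb EX_{kl}^2$, which distinguish real from complex elements, do not affect it to leading order.

### B. Crossover from diagonal disorder to the elliptic law

Let the $a_k$ now be independent of $X$ and distributed as $\sqrt{d_N}$ times independent standard complex Gaussians, with $d_N\to d\ge0$. Let $\nu$ be their limiting law, so that $\nu=\delta_0$ if $d=0$. Assume that $s$ is symmetric, that its row sums are uniformly bounded, and that

$$
\max_{k,l}s_{kl}\to0,\qquad
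\frac1N\sum_k\Big|\sum_ls_{kl}-Y\Big|\to0,\qquad
\frac1N\sum_k\Big|\sum_lt_{kl}-Y\tau\Big|\to0,\tag{13}
$$

with $Y>0$ and $-1\le\tau\le1$. The individual $t_{kl}$ may have either sign. No condition is imposed on the $c_{kl}$.

For $w\in\mathbb C$, let $\omega=\omega(w)$ be the smallest $\omega\ge0$ with $\int(|w-a|^2+\omega)^{-1}d\nu(a)\le1/Y$. Put

$$
G(w)=\int\frac{\overline{w-a}}{|w-a|^2+\omega}\,d\nu(a),\qquad
U_0(w)=\int\log(|w-a|^2+\omega)\,d\nu(a)-\frac\omega Y.\tag{14}
$$

**Theorem 3.** *Under these assumptions, $R_1/N$ converges weakly to $\Delta U/4\pi$, where the continuous function $U$ is determined by*

$$
U\big(w+Y\tau\,G(w)\big)=U_0(w)+Y\tau\operatorname{Re}G(w)^2,\qquad w\in\mathbb C.\tag{15}
$$

*For $d=0$ and $|\tau|<1$, the limit is uniform on the ellipse with semiaxes $\sqrt Y(1\pm\tau)$.*

The limit is the Brown measure of a normal element plus a free elliptic element, which was computed in [11]. The content of Theorem 3 is that all these ensembles converge to it. At fixed $d$ and $\tau$, the density depends on the $O(N^2)$ parameters only through the row sum $Y$. In this class, therefore, $Y$ plays the role of the complexity parameter sought in [1]. It is an arithmetic sum of variances, whereas the parameter proposed there is a logarithmic mean.

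The proof is in Appendix D. Its lower bound varies the correlation $t$ holomorphically along the curves $w+\tau G(w)$, a device suggested by the heat flow picture of Hall and Ho [12].

## V. Examples

### A. Symmetry classes and the ensembles of Ansari and Shukla

Theorem 3 covers complex symmetric noise ($t=0$, $c=s$) and complex antisymmetric noise ($t=0$, $c=-s$). Both obey the circular law when $d=0$, for any diverging bandwidth. It also covers Hermitian ($t=s$, $c=0$) and real symmetric ($t=c=s$) band matrices with complex diagonal disorder. Each of these cases has a singular pair covariance that is excluded in [6].

The three ensembles simulated in [1] have $t=c=0$ and $d=2$, so they are also within reach of [6]. The Brownian ensemble has $s_{kl}=2(1+N/b)^{-2}$. Its density crosses over when $b$ is of order $\sqrt N$, with $Y=2\lim b^2/N$. For $1\ll b\ll N$, the power law and exponential ensembles obey the circular law, with squared radii asymptotic to $\pi b$ and $2\sqrt\pi\,b$ respectively.

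### B. Optimality of the error and of the rank condition

Let $\ell=\lceil\log W\rceil$. Take the $\ell\times\ell$ cyclic shift, and replace one of its unit entries by $g/\sqrt W$, with $g$ standard complex Gaussian. Then $\det(z-H)=z^\ell-g/\sqrt W$, and

$$
L-Q=\ell^{-1}\psi\big(\sqrt W|z|^\ell\big),\qquad \psi(m)=\log(m^2+1)-\mathbb E\log|m+g|^2.
$$

The function $\psi$ is bounded, tends to zero at infinity, and tends to Euler's constant $\gamma_E$ at zero. So $\ell(L-Q)$ converges boundedly to $\gamma_E\mathbf 1\{|z|<e^{-1/2}\}$ almost everywhere. Direct sums of independent copies give arbitrarily large $N$ with the same $L$ and $Q$. Thus $\varepsilon$ cannot be replaced by $o(1/\log W)$ in (7) or (8).

Condition (C2) cannot be dropped. The matrix $H=\xi(NW)^{-1/2}I$, with $\xi$ standard Gaussian, satisfies the other three conditions. For $W=N$ it has $L(0)-Q(0)\sim\log N$ and $Q(0)\sim-2\log N$, which violates (7).

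### C. Comparison with the free model

In the generality of Theorem 1, $\mu_*$ cannot be replaced by the Brown measure of the free model used in [6]. We illustrate this with the $3\times3$ antisymmetric matrix, the standard example whose commutative and noncommutative ranks differ.

Let $T$ be the nilpotent shift $Tf_j=f_{j+1}$ on an orthonormal basis $f_0,\dots,f_\ell$, with $\ell$ as above. Put $J=(1-f_0f_\ell^\dagger)T(1+f_0f_\ell^\dagger)$, so that

$$
f_0^\dagger(z-J)^{-1}f_0=z^{-1}-z^{-\ell-1}=:\chi.
$$

Let $M$ be $3\times3$ and antisymmetric, with independent entries $g_i/\sqrt W$ above the diagonal. Take $H=J\otimes I_3+f_0f_0^\dagger\otimes M$. Then

$$
\det(z-H)=z^{3\ell+3}\det(1-\chi M),\qquad Z=|z|^{6\ell+6}\big(1+6|\chi|^4/W^2\big).
$$

As $W\to\infty$, $L\to\log|z|^2+\frac23(-\log|z|^2-1)_+$. The limit of $\mu_*$ has mass $1/3$ at the origin, where one third of the eigenvalues indeed lie.

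In the free model the $g_i$ become free circular elements. Both covariance maps of $M$ send $I_3$ to $(2/W)I_3$, so $M$ is itself circular with variance $2/W$. The potential is then $\log|z|^2+(\ell+1)^{-1}[\log_+(2|\chi|^2/W)+O(1)]$. It tends to $\max(\log|z|^2,-1)$, whose measure has no atom.

## VI. Conclusion

For every ensemble (1) with small variances and any deterministic mean satisfying (C4), the spectral density is determined by the polynomial $Z$. This polynomial solves the linear diffusion equation (6) and, for a diagonal mean, has the explicit form (12). Under the sum rules (13), the density reduces to a function of $d$, $Y$ and $\tau$.

Several questions remain. Our estimates concern smooth test functions and do not give the density pointwise. They do not cover a fixed bandwidth with variances of order one. Distributions that are not log-concave would need substitutes for the small ball and transport inequalities. We also do not know whether the factor $\log\log W$ can be removed.

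## Appendix A: Proof of Lemma 1

Let $q$ be a polynomial with values in a Hilbert space, and write $\|\nabla^jq\|^2=\sum_{\alpha_1,\dots,\alpha_j}\|\partial_{\alpha_1}\cdots\partial_{\alpha_j}q\|^2$. Taylor's formula and the orthogonality of monomials in $g$ give

$$
\mathbb E_g\|q(y+\rho g)\|^2=\sum_{j\ge0}\frac{\rho^{2j}}{j!}\|\nabla^jq(y)\|^2.\tag{A1}
$$

Now let $q\not\equiv0$ have degree at most $r$, and let $y$ have independent coordinates satisfying (C1). We need two estimates that do not depend on the number of variables.

*Derivatives.* A log-concave density on $\mathbb R$ with mean zero and variance one is bounded below on a fixed interval and has uniformly exponential tails [13]. Hence $\mathbb E\|u'\|^2\le M_r\mathbb E\|u\|^2$ for polynomials $u$ of one variable and degree at most $r$, where $M_r$ depends only on $r$. If $\mathbb E_\alpha$ averages over $y_\alpha$ alone, it follows that

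$$
\mathbb E\|\partial_\alpha q\|^2\le M_r\,\mathbb E\|q-\mathbb E_\alpha q\|^2.
$$

Expand $q$ in products of orthonormal polynomials. Each product involves at most $r$ variables, so $\sum_\alpha\mathbb E\|q-\mathbb E_\alpha q\|^2\le r\,\mathbb E\|q\|^2$. By iteration,

$$
\mathbb E\|\nabla^jq\|^2\le(rM_r)^j\,\mathbb E\|q\|^2.\tag{A2}
$$

*Small values.* The Carbery–Wright inequality [14] states that a nonzero real polynomial $P$ of degree at most $D$ in a log-concave vector satisfies $\mathbb P(|P|\le u\,\mathbb E|P|)\le CDu^{1/D}$, with $C$ absolute. Taking $P=\|q\|^2$ and $D=2r$ gives

$$
\mathbb E\big(\mathbb E\|q\|^2/\|q\|^2\big)^{1/(4r)}\le C_r.\tag{A3}
$$

Write the right side of (A1) as $\|q\|^2+\rho^2T$. By (A2), $\mathbb ET\le C_r\mathbb E\|q\|^2$. Let $\theta=1/(8r)$. The bound $\log(1+u)\le u^\theta/\theta$, the Cauchy–Schwarz inequality and (A3) yield

$$
\mathbb E\log\Big(1+\frac{\rho^2T}{\|q\|^2}\Big)
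\le\frac{\rho^{2\theta}}\theta\Big[\mathbb E\Big(\frac T{\mathbb E\|q\|^2}\Big)^{2\theta}\Big]^{1/2}\Big[\mathbb E\Big(\frac{\mathbb E\|q\|^2}{\|q\|^2}\Big)^{2\theta}\Big]^{1/2}
\le C_r\rho^{1/(4r)}.\tag{A4}
$$

Let $\Pi_k$ project onto the coordinates of the first $k$ groups, and put $F_k(x)=\log\mathbb E_g|p(x+\rho\Pi_kg)|^2$. Then $F_0=\log|p|^2$ and $F_N=F$. Each $F_k(\xi)$ is integrable, since it lies between $F_0$, which is integrable by the Carbery–Wright inequality, and $F$, which grows logarithmically.

Condition on the coordinates of $\xi$ outside group $k$. As a function of the remaining coordinates $y$, the quantity $q(y)=p(\xi+\rho\Pi_{k-1}g)$ is a polynomial of degree at most $r$ with values in $L^2(g)$. It is almost surely not identically zero. Moreover, $F_{k-1}=\log\|q\|^2$ and $F_k=\log(\|q\|^2+\rho^2T)$. So (A4) bounds $\mathbb E(F_k-F_{k-1})$, and summing over $k$ proves the lemma. ∎

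## Appendix B: Proof of Lemma 2

The function $F$ is the logarithm of the squared norm of a nowhere vanishing polynomial with values in $L^2(g)$. It is therefore smooth, and subharmonic on every complex line. We bound it near $x$ and far from $x$, and then interpolate.

*Near $x$.* Apply (A1) to $\nabla p$ and use $\deg p\le N$:

$$
\mathbb E_g|\nabla p(x+\rho g)|^2=\rho^{-2}\sum_{j}j\,\frac{\rho^{2j}}{j!}|\nabla^jp(x)|^2\le\frac N{\rho^2}\,e^{F(x)}.
$$

By the Cauchy–Schwarz inequality, this implies

$$
|F(x+h)-F(x)|\le2\sqrt N\,|h|/\rho,\qquad x,h\in\mathbb C^n.\tag{B1}
$$

*Far from $x$.* The variable $\Xi=\|\sum g_\alpha A_\alpha\|^2$ is a weighted sum of independent standard exponentials. By (C3) and (C4), the weights are at most $1/W\le1$ and their sum is at most $KN$. Since $(1-u)^{-1}\le e^{2u}$ for $0\le u\le1/2$, we get $\mathbb Ee^{\Xi/2K}\le e^N$. The inequality $u^N\le e^{N(u-1)}$ then gives $\mathbb E\,\Xi^N\le(2KN)^N$.

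Combining this with $|\det H|^2\le(\|H\|^2/N)^N$ and Minkowski's inequality, we obtain

$$
F(x)\le2N\log\big(\|H(x)\|/\sqrt N+\sqrt{2K}\big),\qquad x\in\mathbb C^n.\tag{B2}
$$

*Interpolation.* Write $x'=x+s\sqrt N\,e$ with $|e|=1$ and $s\ge0$. Let

$$
\Lambda(u)=\max_{|\zeta|\le u}F(x+\zeta\sqrt N\,e),\qquad\zeta\in\mathbb C.
$$

By the three circles theorem, $\Lambda$ is a convex function of $\log u$. Equation (B1) gives $\Lambda(\rho^2)\le F(x)+2\rho N$. Equations (B2) and (C3) give $\Lambda(\sqrt W)\le NB(x)$. The radius $s_1=4\kappa/\rho$ satisfies $\log s_1=(1-\lambda)\log\rho^2+\lambda\log\sqrt W$, so

$$
\Lambda(s_1)\le(1-\lambda)\big(F(x)+2\rho N\big)+\lambda NB(x).
$$

If $s\le s_1$, then $F(x')\le\Lambda(s_1)$. If $s>s_1$, then (B1) gives

$$
F(x')\le F(x)+2Ns/\rho\le\Lambda(s_1)+Ns^2/2\kappa.
$$

In both cases (10) follows. ∎

## Appendix C: Derivation of eq. (12)

Expand $\det(z-H)$ over permutations. A fixed point contributes $z-a_k$. A transposition contributes $-X_{kl}X_{lk}=-t_{kl}+\Psi_{\{k,l\}}$, where $\Psi_{\{k,l\}}=t_{kl}-X_{kl}X_{lk}$. The two orientations of an undirected cycle $C$ of length at least three together contribute

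$$
\Psi_C=-\prod_{\rightarrow}X_{kl}-\prod_{\leftarrow}X_{kl}.
$$

Collecting the factors $z-a_k$ and $-t_{kl}$ gives

$$
\det(z-H)=\sum_IP_{I^c}(z;a,t)\sum_{\mathcal F}\prod_{C\in\mathcal F}\Psi_C,
$$

where $\mathcal F$ runs over coverings of $I$ by vertex disjoint edges and undirected cycles.

In each product, a given pair $\{k,l\}$ enters through a constant, a linear factor, or the centered quadratic $\Psi_{\{k,l\}}$. These three types are mutually orthogonal for a centered Gaussian pair, and the list of types determines $I$ and $\mathcal F$. Distinct products are therefore orthogonal. By independence and Wick's formula,

$$
\mathbb E|\Psi_{\{k,l\}}|^2=s_{kl}s_{lk}+c_{kl}^2,\qquad
\mathbb E|\Psi_C|^2=\prod_\rightarrow s_{kl}+\prod_\leftarrow s_{kl}+2\prod_Cc_{kl}.
$$

On the other hand, for any oriented cycle, including one of length two,

$$
\mathbb E_u\prod S^u_{kl}=\prod s_{kl}+\prod c_{kl}.
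$$

Indeed, only the empty set and the full set of its edges meet every vertex an even number of times. Disjoint cycles involve independent signs. Hence $\sum_{\mathcal F}\prod_C\mathbb E|\Psi_C|^2=\mathbb E_u\operatorname{per}S^u_I$, which proves (12). ∎

## Appendix D: Derivation of eq. (15)

By scaling, take $Y=1$. Write $\Phi(w)=w+\tau G(w)$, and let $Q_N$ be the function $Q$ of (4), averaged over the diagonal as well.

If $d>0$, then $\omega>0$ everywhere and $G$ is smooth. If $d=0$, then $\omega=(1-|w|^2)_+$, with $G=\bar w$ inside the unit disc and $G=1/w$ outside. In both cases $G$ is continuous and bounded, so $\Phi$ is onto by Brouwer's theorem. Also, $U_0$ is radial and $G(e^{-i\theta}w)=e^{i\theta}G(w)$.

### 1. The limiting potential

Let $\mathsf a$ be a normal element with law $\nu$. Let $\mathsf e$ be an elliptic element free from it, with $\operatorname{tr}\mathsf e\mathsf e^*=1$ and $\operatorname{tr}\mathsf e^2=\tau$. For $\eta>0$ put

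$$
\mathcal U_\eta(z)=\operatorname{tr}\log(|\mathsf a+\mathsf e-z|^2+\eta^2).
$$

We use the standard Dyson equation for this model [11, 15]. For each $(z,\eta)$ there is a unique pair $(w,\beta)$, with $\beta>0$, satisfying $z=w+\tau\gamma$ and $\eta=\beta-m$, where

$$
\gamma=\int\frac{\overline{w-a}\;d\nu}{|w-a|^2+\beta^2},\qquad m=\int\frac{\beta\,d\nu}{|w-a|^2+\beta^2}.
$$

Moreover, $\partial_z\mathcal U_\eta=\gamma$ and $\partial_\eta\mathcal U_\eta=2m$. It follows that

$$
\mathcal U_\eta(z)=\int\log(|w-a|^2+\beta^2)\,d\nu-m^2+\tau\operatorname{Re}\gamma^2,\tag{D1}
$$

because the two sides have the same differential and their difference vanishes as $\eta\to\infty$. Since $|\gamma|^2\le m/\beta<1$, every $\mathcal U_\eta$ is 2-Lipschitz in $z$.

Fix $w$ and let $\beta\downarrow\sqrt{\omega(w)}$. Then $\eta=\beta-m$ is positive and tends to zero, while $m^2\to\omega$ and $z\to\Phi(w)$. So the decreasing limit $U=\lim_{\eta\downarrow0}\mathcal U_\eta$ is finite and Lipschitz, and it satisfies (15). In particular,

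$$
\int_0^{2\pi}U\big(\Phi(e^{-i\theta}w)\big)\frac{d\theta}{2\pi}=U_0(w).\tag{D2}
$$

### 2. Upper bound

Expand the expected normalized trace of a word in $X$, $X^\dagger$, $\mathrm{diag}(a)$ and its adjoint by Wick's formula. Suppose the word has $2j$ factors $X$ or $X^\dagger$. Each contraction places two of them on one pair $\{k,l\}$ and has modulus at most $s_{kl}$.

Consider index sequences with a given pattern of coincidences and $V$ distinct values. Summing along a spanning tree shows that they contribute $O((\max s_{kl})^{j+1-V})$. Hence only trees with $V=j+1$ survive, with each edge traversed once in each direction. Such an edge carries the weight $s_{kl}$ or $t_{kl}$, and the diagonal factors at distinct vertices are independent. The same bound lets us drop the restriction that the indices be distinct.

Now sum over the leaves one at a time. By (13) and the bounded row sums, each leaf gives $1$ or $\tau$, with total error $o(1)$. The limits thus coincide with those for the flat elliptic ensemble, which are the $*$-moments of $\mathsf a+\mathsf e$ [16].

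The moments of $|\mathsf a+\mathsf e-z|^2$ satisfy Carleman's condition, and the moment bounds make the regularized logarithm uniformly integrable. Therefore

$$
Q_N(z)\le N^{-1}\mathbb E\log\det\big((z-H)^\dagger(z-H)+\eta^2\big)\longrightarrow\mathcal U_\eta(z).
$$

Letting $\eta\downarrow0$ gives

$$
\limsup_NQ_N(z)\le U(z).\tag{D3}
$$

### 3. A bound on the permanent

Fix $w\ne0$ and put $\sigma_k=|w-a_k|^2$. Since $|c_{kl}|\le s_{kl}$, the matrix $S^u$ is symmetric with entries in $[0,2s_{kl}]$. We claim that

$$
\liminf_N\frac1N\,\mathbb E_{a,u}\log\operatorname{per}\big(\mathrm{diag}(\sigma)+S^u\big)\ge U_0(w).\tag{D4}
$$

If $\omega=0$, then $d=0$, and (D4) follows from $\operatorname{per}\ge\prod\sigma_k$ and $\mathbb E\log\sigma_k\ge\log|w|^2$.

Suppose $\omega>0$. As in [6], we use the Schrijver–Gurvits inequality [17]. For a nonnegative matrix $M$ and any doubly stochastic $q$ supported on its nonzero entries,

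$$
\log\operatorname{per}M\ge\sum_{k,l}\Big[q_{kl}\log\frac{M_{kl}}{q_{kl}}+(1-q_{kl})\log(1-q_{kl})\Big].
$$

Put $v_k=\sqrt\omega/(\sigma_k+\omega)$ and $y_k=\sum_lS^u_{kl}v_l$. The $v_k$ are bounded, and $\mathbb Ev_k\to\sqrt\omega$. Given $u_k$, the terms of $y_k$ are independent, of size $O(s_{kl})$, with means $s_{kl}\mathbb Ev_l$. So (13) implies $N^{-1}\sum_k\mathbb E|y_k-\sqrt\omega|\to0$.

Define $\tilde v_k=v_k\min(1,\sqrt\omega/y_k)$, and set $q_{kl}=S^u_{kl}\tilde v_k\tilde v_l$ for $k\ne l$. Then

$$
p_k:=\sum_{l\ne k}q_{kl}\le\tilde v_ky_k\le\bar p_k:=\frac\omega{\sigma_k+\omega}<1.
$$

With $q_{kk}=1-p_k$, the matrix $q$ is symmetric and doubly stochastic. We have $|\tilde v_k-v_k|\le|y_k-\sqrt\omega|/\omega$, and the row sums of $S^u$ are bounded. Hence $N^{-1}\sum_k\mathbb E|p_k-\bar p_k|\to0$.

Use $(1-q)\log(1-q)\ge-q$ off the diagonal, together with $\tilde v_k\le v_k$. This gives

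$$
\log\operatorname{per}\big(\mathrm{diag}(\sigma)+S^u\big)\ge\sum_k\Big[(1-p_k)\log\frac{\sigma_k}{1-p_k}+p_k\log p_k-2p_k\log v_k-p_k\Big].
$$

The variables $\log\sigma_k$ and $\log v_k$ have bounded second moments, and $p\log p$ is uniformly continuous on $[0,1]$. So replacing $p_k$ by $\bar p_k$ changes the expectation by $o(N)$. After this replacement the summand equals $\log(\sigma_k+\omega)-\bar p_k$, whose mean tends to $U_0(w)$. This proves (D4).

### 4. Lower bound on closed curves

For each $J$, consider the polynomial $\phi_J(\zeta)=P_J(w+\zeta\tau G(w);a,\zeta t)$. It satisfies $|\phi_J(0)|^2=\prod_{k\in J}\sigma_k$. By the homogeneity of (11),

$$
|\phi_J(e^{2i\theta})|=\big|P_J\big(\Phi(e^{-i\theta}w);\,e^{-i\theta}a,\,t\big)\big|.
$$

Write $Z_a$ for the second moment (12) with diagonal $a$. The average of $\log|\phi_J|^2$ over the unit circle is at least $\log|\phi_J(0)|^2$. Since $D_I\ge0$ and the logarithm of a sum of exponentials is convex and increasing, we obtain

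$$
\int_0^{2\pi}\log Z_{e^{-i\theta}a}\big(\Phi(e^{-i\theta}w)\big)\frac{d\theta}{2\pi}
\ge\log\sum_ID_I\prod_{k\notin I}\sigma_k
=\log\mathbb E_u\operatorname{per}\big(\mathrm{diag}(\sigma)+S^u\big).
$$

Average over $a$, whose law is rotation invariant, and use Jensen's inequality and (D4) on the right. On the left apply Theorem 1 conditionally on $a$. Here $W\to\infty$, and we may take $K=1+N^{-1}(\sum|a_k|^2+\sum s_{kl})$, for which $\mathbb E\log K$ is bounded. The result is

$$
\liminf_N\int_0^{2\pi}Q_N\big(\Phi(e^{-i\theta}w)\big)\frac{d\theta}{2\pi}\ge U_0(w).\tag{D5}
$$

### 5. Identification of the limit

The $Q_N$ are subharmonic and locally uniformly bounded above, and their integrals over discs are bounded below. By the compactness theorem for subharmonic functions [18, Theorem 4.1.9], every subsequence has a further subsequence converging in $L^1_{\rm loc}$ to a subharmonic function $V$. Along it, $\limsup Q_N\le V$ everywhere.

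By (D3), $V\le U$ almost everywhere. Since $U$ is continuous, this holds everywhere.

Fatou's lemma, (D5) and (D2) show that the average of $(V-U)\circ\Phi$ over each circle $|w|=\text{const}>0$ is nonnegative. Thus $V=U$ at the image of almost every point of each such circle. These images are dense, because $\Phi$ is continuous and onto. Upper semicontinuity of $V$ now gives $V\ge U$ everywhere.

Hence $Q_N\to U$ in $L^1_{\rm loc}$. The measures $\mathbb E\mu_H$ are tight, because $\int|z|^2d\mu_H\le\|H\|^2/N$. So they converge weakly to $\Delta U/4\pi$.

Finally, let $d=0$, $|\tau|<1$ and $|w|<1$. Then $\Phi(w)=w+\tau\bar w$, and (15) becomes

$$
U(z)=\frac{(\operatorname{Re}z)^2}{1+\tau}+\frac{(\operatorname{Im}z)^2}{1-\tau}-1.
$$

This gives the density $1/\pi(1-\tau^2)$ on the ellipse, which carries the whole mass. ∎

## References

[1] M. G. Ansari and P. Shukla, *Average spectral density of multiparametric Gaussian ensembles of complex matrices*, arXiv:2301.08850.

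[2] P. Shukla, Phys. Rev. Lett. **87**, 194102 (2001).

[3] N. Cook, W. Hachem, J. Najim and D. Renfrew, *Non-Hermitian random matrices with a variance profile (I)*, arXiv:1612.04428.

[4] J. Alt and T. Krüger, arXiv:2005.13533; arXiv:2404.17573.

[5] Y. Han, *The circular law for non-Hermitian random band matrices: optimal bandwidth, periodic profile and discrete law*, arXiv:2609.01295.

[6] Y. Han and Z. Song, *A new second-moment method for spectral measures of inhomogeneous non-Hermitian random matrices*, arXiv:2611.25547.

[7] Y. V. Fyodorov and B. A. Khoruzhenko, *On absolute moments of characteristic polynomials of a certain class of complex random matrices*, arXiv:math-ph/0602032, Section 2.

[8] P. Śniady, J. Funct. Anal. **193**, 291 (2002).

[9] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996).

[10] S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).

[11] P. Zhong, arXiv:2108.09844; S. Belinschi, Z. Yin and P. Zhong, arXiv:2209.11823.

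[12] B. C. Hall and C.-W. Ho, *The heat flow conjecture for polynomials and random matrices*, arXiv:2202.09660.

[13] L. Lovász and S. Vempala, Random Struct. Algorithms **30**, 307 (2007), Section 5.

[14] A. Carbery and J. Wright, Math. Res. Lett. **8**, 233 (2001), Theorem 8.

[15] J. W. Helton, R. Rashidi Far and R. Speicher, Int. Math. Res. Not. (2007), rnm086.

[16] D. Voiculescu, Invent. Math. **104**, 201 (1991).

[17] A. Schrijver, J. Combin. Theory B **72**, 122 (1998); L. Gurvits, arXiv:1106.2844.

[18] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983).
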